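\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}

\title{Banded STBCs and the Optimal Rate--ML Decoding Complexity Tradeoff}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The cost of ML decoding an STBC by means of Hurwitz-Radon orthogonality is governed by the treewidth of a graph on its weight matrices. For $N\geq3$ antennas and $K\leq2N^2$ real symbols we construct full-diversity $N\times N$ codes that can be ML decoded with complexity of order $M^{\tau/2}$, where $\tau=\max\{\lceil K/2\rceil-1,\,K-\lceil(N-1)^2/2\rceil-4\}$. We prove that $\tau$ is the least possible treewidth at every rate when $N$ is odd, and at every rate $R\geq N/2$ when $N$ is even. At full rate the best known exponent of $M$ falls from about $7N^2/8$ to about $3N^2/4$. For four antennas at rate $2$ the complexity falls from $M^{4.5}$ to $M^{3.5}$. For even $N$ the optimum is also found asymptotically for all $R\geq3N/16$ and at an infinite sequence of lower rates.
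\end{abstract}

\section{Introduction}
Let a transmitter with $N$ antennas send an $N\times N$ codeword $\mathfrak{X}$ over the quasi-static channel
\[
Y=\mathfrak{X}H+W,
\]
where $H$ is known to the receiver and $W$ is white Gaussian noise. A design is a matrix ${\bf X}=\sum_{j=1}^K x_jA_j$ whose weight matrices $A_j\in\mathbb{C}^{N\times N}$ are linearly independent over $\mathbb{R}$. Its rate is $R=K/2N\leq N$ complex symbols per channel use. A Space-Time Block Code (STBC) results when the $x_j$ range independently over real constellations of size $q=\sqrt M\geq2$.

Full diversity forces every $A_j$ to be invertible. Conversely, every design with invertible weight matrices has full-diversity constellations of any prescribed size \cite[Thm.~5]{GF4}, even suitably scaled regular PAM \cite[Cor.~2]{NaR}. \emph{All designs below have invertible weight matrices.}

Exhaustive maximum-likelihood (ML) decoding costs $q^K$. The term in $x_jx_l$ is absent from $\|Y-{\bf X}H\|_F^2$ for every $H$ exactly when
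\begin{equation}\label{HR}
A_j^HA_l+A_l^HA_j={\bf 0}.
\end{equation}
The question studied here is how much this Hurwitz-Radon orthogonality can save at a given rate.

In fast decoding \cite{BHV}, some symbols are fixed so that the others split into orthogonal groups. Prasad and Rajan \cite{GF4} used codes over $\mathbb{F}_4$ to reach, for $N=2^m$ and $R>1$, the order
\begin{equation}\label{source}
M^{2^{m-2}(4R-3)-0.5}=q^{K-3N/2-1}.
\end{equation}
Two-group decodable codes of rate $N/4+1/N$ were given in \cite{SrR2}. Natarajan and Rajan \cite{NaR} constructed $g$-group decodable codes with $R/N\to1/(g2^{g-1})$ and built fast-decodable codes on them. Conditioning on the symbols outside such a $2$-group code gives $q^{K-N^2/4-2}$ for even $N$. To our knowledge, a saving of about $N^2/4$ in the exponent is the largest published. For $N=4$ and $R=2$ the least order known to us is $M^{4.5}$ \cite{GF4,SrR1,IFS}.

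Lower bounds were asked for in \cite{NaR}. Berhuy, Markin and Sethuraman \cite{BMS} proved that fast decoding of a full-rate code by exhaustive search within groups costs at least $q^{N^2+1}$. A wider class of decoders, based on the Generalized Distributive Law (GDL), was introduced in \cite{GDL}, where it lowered the complexity order of the non-square Toeplitz and Overlapped Alamouti codes.

We design square codes for this wider class and prove matching converses. The results are the following.
\begin{itemize}
\item The main result, Theorem~\ref{Main}, gives designs with unitary weight matrices that save up to
\[
\sigma_N=\lceil(N-1)^2/2\rceil+4
\]
in the exponent of $q$. They are exactly optimal for all rates if $N\geq3$ is odd, and for $R\geq N/2-1+4/N$ if $N\geq4$ is even. They improve on \eqref{source} whenever $N\geq4$ and $K\geq3N+2$.
\item For even $N$ the asymptotically optimal tradeoff is found for all $R\geq3N/16$ (Theorem~\ref{Curve}).
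\item The largest normalized rate $R/N$ at which the exponent can be reduced from $K$ to $K/g$ is found asymptotically for every even $g$ and for $g=3$, and within a factor $7/8$ for all other $g$ (Theorem~\ref{Thresholds}).
\item The possible group sizes of $2$-group decodable designs are determined (Theorem~\ref{TwoGroups}). The bound of \cite{BMS} is replaced by the exact optimum in that model, which is $q^{7N^2/4-1}$ for even $N\geq6$ (Theorem~\ref{Conditional}).
\end{itemize}

Section~\ref{Prelim} sets up the complexity measure, and Section~\ref{Dim} proves the inequalities behind the converses. Multigroup and fast decoding are treated in Section~\ref{Groups}. The main theorem is in Section~\ref{Banded}, and lower rates are treated in Section~\ref{Lower}. Section~\ref{Disc} states the limits of the results.

\noindent{\bf Notation:} We write $A\perp B$, and call $A$ and $B$ orthogonal, if they satisfy \eqref{HR}. This relation is unchanged when both are multiplied on the right by one invertible matrix. Spaces of matrices and their dimensions are real unless stated otherwise, and $i=\sqrt{-1}$. For a vertex set $S$ of a graph, the boundary $\partial S$ consists of the vertices outside $S$ with a neighbor in $S$, and $S^\circ$ is the complement of $S\cup\partial S$. Two vertex sets are \emph{separated} if they are disjoint and no edge joins them.

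\section{Preliminaries}\label{Prelim}
\subsection{The complexity measure}
The moral graph of a design \cite{GDL} has the $K$ symbols as vertices, with $x_j$ adjacent to $x_l$ unless $A_j\perp A_l$. Thus separated sets span orthogonal spaces. A graph is chordal if it has no induced cycle of length four or more.

\begin{definition}
The treewidth $\tau({\bf X})$ is the least $\tau$ for which the moral graph can be made chordal by adding edges, with no clique of more than $\tau+1$ vertices. Its minimum over all $N\times N$ designs in $K$ symbols is denoted by $\tau^*(N,K)$.
\end{definition}

A GDL decoder searches the local domains of a junction tree, and the least possible size of the largest domain is $\tau({\bf X})+1$. Multigroup, fast and fast-group decoders cost at least as much as the best GDL decoder \cite{GDL}. Finding one PAM symbol of each domain by rounding, as in \eqref{source}, saves a factor $q$. So all these decoders have order at least $q^{\tau({\bf X})}$. Optimality in this paper refers to this measure.

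We use three standard facts. A chordal graph with cliques of size at most $w$ is $w$-colorable, so any $n$ of its vertices include $\lceil n/w\rceil$ independent ones. If the vertices of a graph can be ordered so that every initial segment has at most $\tau$ boundary vertices, its treewidth is at most $\tau$. Finally, deleting or appending a symbol shows that
\begin{equation}\label{Lip}
0\leq\tau^*(N,K+1)-\tau^*(N,K)\leq1.
\end{equation}

\begin{definition}
A design is $\tau$-banded if $A_j\perp A_l$ whenever $|j-l|>\tau$.
\end{definition}

Such a design has treewidth at most $\tau$, and the order $q^\tau$ is attained for arbitrary real constellations. The decoder is the Viterbi algorithm in the form of \cite{Ung}, combined with the linear-time Legendre transform \cite{Luc}.

\begin{proposition}\label{Viterbi}
Let $1\leq\tau<K$. Given the coefficients of the ML metric, a $\tau$-banded design can be ML decoded in $O(K^2q^\tau)$ operations.
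\end{proposition}
\begin{proof}
Up to a constant, the metric has the form
\[
\sum_j\ell_j(x_j)+\sum_{j<l\leq j+\tau}c_{jl}x_jx_l.
\]
For $j\leq K-\tau$, let $\mu_j(x_{j+1},\dots,x_{j+\tau})$ be the minimum over $x_1,\dots,x_j$ of the sum of the terms containing at least one of these symbols. Put $\mu_0=0$. For fixed $x_{j+1},\dots,x_{j+\tau-1}$,
\[
\mu_j=\min_{x_j}\{\beta(x_j)+c_{j,j+\tau}x_jx_{j+\tau}\},
\]
where $\beta$ does not involve $x_{j+\tau}$ and is tabulated from $\mu_{j-1}$ in $O(Kq)$ operations. As a function of $x_{j+\tau}$, this is the lower envelope of $q$ lines with sorted slopes. One pass with a stack builds the envelope, and a second pass evaluates it at the $q$ sorted constellation points. Each table therefore costs $O(Kq^\tau)$. It remains to search over the last $\tau$ symbols and trace back.
\end{proof}

\subsection{Cutting a chordal graph}
Let $G$ be chordal with cliques of size at most $w$. A \emph{branch} is a non-empty connected vertex set $D$ whose boundary is a clique, possibly empty.

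Every branch has a \emph{root}, that is, a vertex $v\in D$ adjacent to all of $\partial D$. Indeed, choose $v\in D$ with the most neighbors in $\partial D$, and suppose it misses $b\in\partial D$. Follow a shortest path in $D$ from $v$ to a neighbor $v'$ of $b$. Every neighbor $b'\in\partial D$ of $v$ is adjacent to $v'$, since otherwise $b$, $b'$ and a final part of the path form an induced cycle of length at least four. This contradicts the choice of $v$.

Consequently $|\partial D|\leq w-1$, and the components of $D\setminus\{v\}$ are branches with boundaries in the clique $\partial D\cup\{v\}$. The next proposition is a form of the usual separator argument for treewidth \cite{RoS}.

\begin{proposition}\label{Cut}
Let $\Omega$ be a vertex set whose boundary is a clique, and let $1\leq\ell\leq|\Omega|$. Then $\Omega$ contains one of the following.
\begin{itemize}
\item[(a)] A branch $D$ with $|D|=\ell$.
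\item[(b)] Separated sets $L_1,L_2$, each a union of pairwise separated branches, such that $\partial(L_1\cup L_2)$ is a clique and $|L_1|,|L_2|<\ell\leq|L_1|+|L_2|$.
\end{itemize}
\end{proposition}
\begin{proof}
Suppose (a) fails. If $\Omega$ contains a branch with more than $\ell$ vertices, take a smallest one and list the components left after deleting its root. Otherwise list the components of $\Omega$. In both cases the listed sets are separated branches of size less than $\ell$, with total size at least $\ell$ and with boundaries in a single clique. Collect them until their total size first reaches $\ell$. Let $L_2$ be the last one collected and $L_1$ the union of the earlier ones.
\end{proof}

Unless another $\Omega$ is named, we apply this to the whole vertex set.

\section{On the Dimensions of Orthogonal Spaces}\label{Dim}
In this section we bound the dimension of a space of weight matrices in terms of the rank that it produces at a single receive antenna.

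\begin{proposition}\label{Support}
Let a space $\mathcal V$ be orthogonal to $k\geq1$ pairwise orthogonal invertible matrices $B_1,\dots,B_k$. Let $U$ be the sum of the column spaces of the members of $\mathcal V$, and $u=\dim_{\mathbb C}U$. Then $\dim\mathcal V\leq u^2/2^{k-1}$.
\end{proposition}
\begin{proof}
Multiply on the right by $B_k^{-1}$, which preserves $U$, and put $r=k-1$. Now $B_1,\dots,B_r$ and the members of $\mathcal V$ are skew-Hermitian, and orthogonality between them means anticommutation. The members of $\mathcal V$ vanish on the orthogonal complement of $U$, and each $B_j$ preserves $U$. So we may restrict everything to $U$. Skew-Hermitian matrices independent over $\mathbb R$ are independent over $\mathbb C$. It therefore suffices to bound $\dim_{\mathbb C}\mathcal E$, where $\mathcal E$ consists of the operators on $U$ that anticommute with $B_1,\dots,B_r$.

For $S\subseteq\{1,\dots,r\}$ let $B_S=\prod_{j\in S}B_j$. Conjugation by $B_j$ acts on $\mathcal EB_S$ by the sign $(-1)^{1+|S\setminus\{j\}|}$. Two different subsets give the same list of signs only if $r$ is odd and they are complementary. For even $r$, the $2^r$ spaces $\mathcal EB_S$ thus form a direct sum, and the claim follows.

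For odd $r$, we get a direct sum of $2^{r-1}$ of these spaces. All of them anticommute with $B=B_1\cdots B_r$, which is invertible and satisfies $B^H=\pm B$. If $m_\lambda$ are the multiplicities of its eigenvalues, the operators anticommuting with $B$ have complex dimension $\sum_\lambda m_\lambda m_{-\lambda}\leq u^2/2$. The claim follows again.
\end{proof}

Taking $\dim\mathcal V=1$ shows that at most $2\log_2N+2$ invertible matrices are pairwise orthogonal. For odd $N$ there are at most two, because a determinant computation shows that invertible matrices of odd size cannot anticommute. Bounds of this kind are well known \cite{TiH,BMS}.

\begin{definition}
For a space $\mathcal V$ of matrices, let
\[
d(\mathcal V)=\max_{h\in\mathbb C^N}\dim_{\mathbb R}\mathcal Vh.
\]
\end{definition}

The maximum is attained outside a proper real algebraic set. If $A\perp B$, then $Ah$ and $Bh$ are orthogonal in $\mathbb R^{2N}$. Hence pairwise orthogonal spaces satisfy
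\begin{equation}\label{Add}
\sum_jd(\mathcal V_j)\leq2N.
\end{equation}
This additivity of ranks was used in \cite{NSR} to analyze particular codes. The first step of the next proof is the maximal-rank argument of Flanders \cite{Fla}.

\begin{proposition}\label{Rank}
Let $\mathcal V$ and $k$ be as in Proposition~\ref{Support}, and let $d=d(\mathcal V)$. Then
\begin{equation}\label{Weak}
\dim\mathcal V\leq d+d^2/2^{k+1}.
\end{equation}
Suppose also that $\mathcal V\perp\mathcal W$, where each of $\mathcal V,\mathcal W$ has dimension at least two and contains an invertible matrix. Then $d\geq2$ and
\begin{equation}\label{Sharp}
\dim\mathcal V\leq d+(\lfloor d/2\rfloor-1)^2/2^{k-1}.
\end{equation}
\end{proposition}
\begin{proof}
Choose $h$ with $\dim\mathcal Vh=d$, and $P_1,\dots,P_d\in\mathcal V$ such that the $P_jh$ form a basis of $\mathcal Vh$. Let $\mathcal V_0=\{A\in\mathcal V\,|\,Ah=0\}$, let $U$ be the sum of its column spaces, and let $u=\dim_{\mathbb C}U$. Proposition~\ref{Support} gives
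\[
\dim\mathcal V=d+\dim\mathcal V_0\leq d+u^2/2^{k-1}.
\]
Take $A\in\mathcal V_0$, $y\in\mathbb C^N$ and a real $t\neq0$. The $d+1$ vectors $P_j(h+ty)$ and $Ay=t^{-1}A(h+ty)$ are dependent over $\mathbb R$, by the maximality of $d$. Letting $t\to0$ shows that $Ay\in\mathcal Vh$. Thus $U\subseteq\mathcal Vh$ and $2u\leq d$, which proves \eqref{Weak}.

The extra hypothesis forces $N\geq2$. Choose independent $A_1,A_2\in\mathcal V$ and independent $C_1,C_2\in\mathcal W$, with $A_1$ and $C_1$ invertible. The functions
\[
f_{jl}(h)=i\,h^HA_j^HC_lh
\]
are real quadratic forms on $\mathbb R^{2N}$. The form $f_{11}$ has rank $2N\geq4$, so it is irreducible. If $f_{11}f_{22}=f_{12}f_{21}$ identically, then $f_{12}$ or $f_{21}$ is a real multiple of $f_{11}$. This gives $C_2\in\mathbb RC_1$ or $A_2\in\mathbb RA_1$, a contradiction. So we may also require that $\det(f_{jl}(h))\neq0$.

For $A\in\mathcal V_0$ we have $A^HC_lh=-C_l^HAh=0$. Hence $z^HC_lh=0$ for all $z\in U$ and $l=1,2$. The non-zero determinant now shows that $A_1h$ and $A_2h$ are independent modulo $U$. Therefore $2u+2\leq d$, which proves \eqref{Sharp}.
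\end{proof}

We record two consequences. Let $S_j$ be pairwise separated non-empty sets of symbols. Put $n_j=|S_j|$, and let $d_j$ be the value of $d$ on the span of the weight matrices of $S_j$. If there are at least three sets, then $N$ is even and
\begin{equation}\label{Three}
n_j\leq(d_j+2)^2/8.
\end{equation}
This follows from \eqref{Sharp} with $k=2$ when $n_j\geq2$, and from $d_j=1$ when $n_j=1$.

Next, suppose that $S_j^\circ$ contains $k_j\geq1$ independent vertices, where the $k_j$ stay bounded as $N\to\infty$. By \eqref{Weak}, $\sqrt{2^{k_j-1}n_j}\leq d_j/2+O(\sqrt{d_j})$. There are $O(\log N)$ sets, so \eqref{Add} and the Cauchy-Schwarz inequality give
\begin{equation}\label{Pack}
\sum_j\sqrt{2^{k_j-1}n_j}\leq N+O(\sqrt{N\log N}).
\end{equation}

\section{Optimal Multigroup and Fast-Decodable Designs}\label{Groups}
\subsection{Two groups}
Let $N\geq2$. Define a chain $\mathcal F_1\subset\dots\subset\mathcal F_{2N-1}$ as follows. The first space is $\mathbb RI_N$ and the last consists of all Hermitian matrices. In between,
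\begin{align*}
\mathcal F_{2a}&=\{\mathrm{diag}(S,cI_{N-a})\},&&1\leq a\leq N-1,\\
\mathcal F_{2a+1}&=\{\mathrm{diag}(S,c',cI_{N-a-1})\},&&1\leq a\leq N-2,
\end{align*}
where $S$ is Hermitian of size $a$ and $c,c'\in\mathbb R$. Write $\phi(d)=\dim\mathcal F_d$. Then $\phi(1)=1$, $\phi(2N-1)=N^2$, and in the ranges above
\[
\phi(2a)=a^2+1,\qquad\phi(2a+1)=a^2+2.
\]

Let $\mathcal F'_d$ be obtained from $\mathcal F_d$ by reversing the order of the coordinates. The members of $\mathcal F_d$ and $\mathcal F'_{2N-d}$ commute, since in each diagonal block one of the two is scalar. Hermitian matrices $P,Q$ commute exactly when $P\perp iQ$. Thus
\begin{equation}\label{Flags}
\mathcal F_d\perp i\mathcal F'_{2N-d},\qquad1\leq d\leq2N-1.
\end{equation}
Single pairs of this block diagonal type underlie the $2$-group codes of \cite{SrR2,NaR}. They turn out to be extremal.

\begin{theorem}\label{TwoGroups}
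A design consisting of two orthogonal groups of sizes $n_1,n_2\geq1$ exists if and only if $n_1\leq\phi(d)$ and $n_2\leq\phi(2N-d)$ for some $1\leq d\leq2N-1$.
\end{theorem}
\begin{proof}
Each $\mathcal F_d$ contains $I_N$ and so has a basis of invertible matrices. Sufficiency follows from \eqref{Flags}.

If one group has size $1$, the other has size at most $N^2$ by Proposition~\ref{Support}. Otherwise $d_1,d_2\geq2$ and $d_1+d_2\leq2N$. For $k=1$, the right side of \eqref{Sharp} is then $\phi(d_j)$. Since $\phi$ is increasing, $d=d_1$ works.
\end{proof}

In particular, for even $N$ the rate $N/4+1/N$ of \cite{SrR2,NaR} is the maximum for two equal groups. For $g$ equal groups, \eqref{Pack} with $k_j=g-1$ gives $R/N\leq1/(g2^{g-1})+o(1)$, so the multigroup codes of \cite{NaR} are asymptotically optimal in their class. Theorem~\ref{TwoGroups} is related to Schur's bound for commutative matrix algebras, and to the bound of \cite{SeP} on the sum of the dimensions of two commuting spaces.

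\subsection{Fast decoding}
In the model of \cite{BMS}, one chooses $g\geq2$ separated groups of sizes $n_1,\dots,n_g$, conditions on the other symbols and searches each group. The complexity is $q^{K-\Delta}$, where $\Delta=\sum_jn_j-\max_jn_j$.

\begin{theorem}\label{Conditional}
The largest possible value of $\Delta$ is
\[
\Delta_N=\begin{cases}
3N/2,&N=2,4,\\
N^2/4+1,&N\geq6\text{ even},\\
(N-1)^2/4+2,&N\geq3\text{ odd}.
\end{cases}
\]
Hence the least complexity of a full-rate code in this model is $q^{2N^2-\Delta_N}$.
\end{theorem}
\begin{proof}
For $g=2$ the maximum is $\phi(N)$, by Theorem~\ref{TwoGroups}. This equals $\Delta_N$ unless $N=2,4$, when it is smaller. In those two cases the rate $1$ designs with four equal groups in \cite{GF4} give $3N/2$.

Let $g\geq3$, so that $N$ is even, and let $d_1$ be the largest $d_j$. If $d_1=1$, then all $n_j=1$ and $\Delta\leq2\log_2N+1\leq\Delta_N$. If $d_1\geq2$, then \eqref{Three} and integrality give $n_j\leq d_j(d_1+6)/8$. Thus
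\[
\Delta\leq\sum_{j\geq2}n_j\leq\frac{(2N-d_1)(d_1+6)}8\leq\frac{(N+3)^2}8.
\]
The integer part of the last expression is $3,6,10$ for $N=2,4,6$, and is at most $N^2/4+1$ for $N\geq8$. Finally, any design extends to full rate by appending invertible matrices.
\end{proof}

\section{New Banded Designs}\label{Banded}
Fast decoding uses only one of the relations \eqref{Flags}. Because the spaces are nested, a single design can satisfy all of them, and the Viterbi algorithm can use them one after another.

\begin{theorem}\label{Main}
Let $N\geq3$, $3\leq K\leq2N^2$ and
\[
\tau=\max\{\lceil K/2\rceil-1,\ K-\sigma_N\}.
\]
\begin{enumerate}
\item There is a $\tau$-banded $N\times N$ design in $K$ symbols with unitary weight matrices. It yields full-diversity STBCs with ML decoding complexity of order $M^{\tau/2}$.
\item Every $N\times N$ design in $K$ symbols has treewidth at least $K-\sigma_N$. If $N$ is odd, its treewidth is also at least $\lceil K/2\rceil-1$.
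\end{enumerate}
Hence $\tau^*(N,K)=\tau$ if $N$ is odd or $K\geq2\sigma_N-2$.
\end{theorem}

Throughout the proof let $a=\lfloor(N-1)/2\rfloor$ and $b=N-1-a$. Then $1\leq a\leq b\leq N-2$ and $\sigma_N=a^2+b^2+4$.

\subsection{The construction}
\begin{proof}[Proof of part 1]
Each $\mathcal F_d$ contains $I_N$ and the spectral projections $\Pi$ of its members. It is therefore spanned by the unitary matrices $I_N$ and $I_N-2\Pi$. Choose unitary $P_1,\dots,P_{N^2}$ so that, for every $d$, the first $\phi(d)$ of them form a basis of $\mathcal F_d$. Choose $Q_1,\dots,Q_{N^2}$ in the same way for the spaces $i\mathcal F'_d$. The weight matrices are, in this order,
\[
P_1,P_2,\dots,P_{\lceil K/2\rceil},\ Q_{\lfloor K/2\rfloor},\dots,Q_2,Q_1.
\]
They are independent, as the $P_j$ are Hermitian and the $Q_l$ are skew-Hermitian. Two matrices of the same kind are at most $\lceil K/2\rceil-1$ positions apart.

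Suppose $P_j$ and $Q_l$ are not orthogonal. Then $j>1$, so $\phi(d-1)<j\leq\phi(d)$ for some $d\geq2$. By \eqref{Flags}, $l>\phi(2N-d)$. Hence
\[
j+l\geq\phi(d-1)+\phi(2N-d)+2.
\]
The two arguments of $\phi$ are, in some order, $2r$ and $2s+1$ with $r\geq1$ and $r+s=N-1$. The right side is $r^2+s^2+5$ if $s\geq1$, and $(N-1)^2+4$ if $s=0$. Both are at least $\sigma_N+1$. So the distance $K+1-j-l$ between $P_j$ and $Q_l$ is at most $K-\sigma_N$.

The design is therefore $\tau$-banded. Proposition~\ref{Viterbi} applies to any real constellations, including the full-diversity ones of \cite{GF4,NaR}.
\end{proof}

As an example, for $N=4$ the values of $\phi$ are $1,2,3,5,6,10,16$. Thus $P_j\perp Q_l$ whenever $j+l\leq9$, and $P_1,\dots,P_8,Q_8,\dots,Q_1$ is a $7$-banded design of rate $2$.

\subsection{The converse}
\begin{proof}[Proof of part 2]
For odd $N$, each color class of the moral graph has at most two vertices, so $K\leq2(\tau({\bf X})+1)$.

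Now let $N$ be arbitrary and suppose that $\tau({\bf X})<w:=K-\sigma_N$. Make the moral graph chordal with cliques of size at most $w$, and apply Proposition~\ref{Cut} with $\ell=a^2+2$.

In case (a), $|D|=a^2+2$ and
\[
|D^\circ|\geq K-\ell-(w-1)=b^2+3.
\]
But $\phi(d)\geq a^2+2$ forces $d\geq2a+1$, and then $\phi(2N-d)\leq\phi(2b+1)=b^2+2$. This contradicts Theorem~\ref{TwoGroups}.

In case (b), put $n_1=|L_1|$ and $n_2=|L_2|$, so that
\begin{equation}\label{Triangle}
n_1,n_2\leq a^2+1,\qquad n_1+n_2\geq a^2+2.
\end{equation}
Choose $n_3=\sigma_N-n_1-n_2\geq2$ vertices in $(L_1\cup L_2)^\circ$. There are now three separated sets, so $N=2a+2$ and $b=a+1$. By \eqref{Add} and \eqref{Three},
\begin{equation}\label{Roots}
\sqrt{2n_1}+\sqrt{2n_2}+\sqrt{2n_3}\leq N+3=2a+5.
\end{equation}
The left side is concave on the triangle \eqref{Triangle}, so its minimum is at a corner. At $n_1=n_2=a^2+1$ it equals
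\[
2\sqrt{2a^2+2}+\sqrt{4a+6}>2(a+1)+3.
\]
At the other two corners it equals
\[
\sqrt{2a^2+2}+\sqrt2+\sqrt{2(a+1)^2+4}.
\]
For $a=2$ this is $\sqrt{10}+\sqrt2+\sqrt{22}>9$. For $a\geq3$ it exceeds $\sqrt2(2a+2)>2a+5$. So \eqref{Roots} fails when $a\geq2$.

When $a=1$, the only integer points of the triangle are its corners. The remaining case has $N=4$ and, after renumbering, $(n_1,n_2,n_3)=(1,2,6)$. Here $d_1=1$ and $d_2\geq2$, so $d_3\leq5$. Then \eqref{Sharp} with $k=2$ gives $n_3\leq5+\frac12$, a contradiction.
\end{proof}

\subsection{Comparison of decoding complexities}
Table~\ref{Comparison} lists exponents of $M$. The fast decoding column is $(K-\Delta_N-1)/2$, the optimum of Theorem~\ref{Conditional} with one symbol per group found by rounding. It is reached by appending symbols to the multigroup codes of \cite{GF4,SrR2,NaR}.

\begin{table}[t]
\centering
\caption{Exponents of $M$. A star marks a proved optimum.}
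\label{Comparison}
\begin{tabular}{|c|c|c|c|c|}
\hline
$N$&$R$&Codes over $\mathbb F_4$, \eqref{source}&Fast decoding&Theorem~\ref{Main}\\
\hline
4&2&4.5&4.5&$3.5^*$\\
4&17/8&5&5&$4^*$\\
4&3&8.5&8.5&$7.5^*$\\
4&4&12.5&12.5&$11.5^*$\\
\hline
8&3&17.5&15&11.5\\
8&4&25.5&23&$17.5^*$\\
8&8&57.5&55&$49.5^*$\\
\hline
16&8&115.5&95&$69.5^*$\\
16&16&243.5&223&$197.5^*$\\
\hline
\end{tabular}
\end{table}

\section{The Tradeoff at Lower Rates}\label{Lower}
For even $N$, more than two weight matrices can be pairwise orthogonal, and at lower rates the treewidth can fall well below $K/2$. This section gives asymptotically optimal designs in that regime.

\subsection{Designs from cells}
Divide the coordinates into $n$ cells of equal size. Take pairwise orthogonal invertible matrices $C_1,\dots,C_g$ that are block diagonal with respect to the cells, and call them anchors. A matrix is \emph{elementary} on a pair $\{r,s\}$ of distinct cells if it vanishes outside the blocks $(r,s)$ and $(s,r)$.

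Suppose that a linearly independent set of elementary matrices is divided into groups $\Gamma_1,\dots,\Gamma_g$. To $E\in\Gamma_j$ assign the weight matrix $C_j+\epsilon E$. These matrices are independent, and they are invertible for small $\epsilon>0$. The symbols of $E\in\Gamma_j$ and $E'\in\Gamma_l$ are non-adjacent whenever their pairs are disjoint and
\begin{equation}\label{Rule}
j\neq l,\qquad E\perp C_l,\qquad E'\perp C_j,
\end{equation}
because disjointness gives $E^HE'={\bf 0}$. In the constructions below, all counts of matrices are given up to an error $O(N)$.

\subsection{Rates above $3N/16$}
\begin{theorem}\label{Curve}
Let $N\to\infty$ through even values, with $R/N\to\rho\geq3/16$. Then $\tau^*(N,K)/N^2$ tends to
\[
f(\rho)=\begin{cases}
\rho-\frac1{16},&\frac3{16}\leq\rho\leq\frac5{16},\\[2pt]
\frac1{25}\left(1+\sqrt{20\rho-4}\right)^2,&\frac5{16}\leq\rho\leq\frac{17}{36},\\[2pt]
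2\rho-\frac12,&\frac{17}{36}\leq\rho\leq1.
\end{cases}
\]
\end{theorem}
\begin{proof}
For $1/8\leq\omega\leq3/2$ put
\[
\xi(\omega)=\min\left\{\tfrac18,\ \tfrac12(1-\sqrt\omega)^2,\ \tfrac12-\omega\right\}.
\]
The minimizing term changes at $\omega=1/4$ and $\omega=4/9$. The function $2\omega+\xi(\omega)$ is continuous and strictly increasing, and equals $2\rho$ at $\omega=f(\rho)$. By \eqref{Lip}, it suffices to show that $K=(2\omega+\xi(\omega)+o(1))N^2$ is achievable with treewidth $(\omega+o(1))N^2$, and cannot be exceeded when $\omega>1/8$.

\emph{Converse.} Let $\omega>1/8$ and $\tau({\bf X})<w=(\omega+o(1))N^2$. Theorem~\ref{Main} gives the bound corresponding to the third term of $\xi$. For the other two we may assume $K>2w$. Put $x=\min\{K-2w,w\}$, keep $2w+x$ symbols, and make their graph chordal with cliques of size at most $w$. We claim that
\begin{equation}\label{Claim}
\max\{\sqrt{2x}+\sqrt w,\ 2\sqrt{2x}\}\leq N+o(N).
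\end{equation}

Suppose first that sets as in Proposition~\ref{Cut}(b) exist for $\ell=x$. Then $L_1$, $L_2$ and a subset of $(L_1\cup L_2)^\circ$ are three non-empty separated sets, each of size at most $w$, with total size $w+x$. Concavity and \eqref{Pack} with $k_j=2$ give $\sqrt{2w}+\sqrt{2x}\leq N+o(N)$, which implies \eqref{Claim}.

Otherwise there is a branch $D$ of size $x$. Since $\partial(D^\circ)\subseteq\partial D$, Proposition~\ref{Cut} gives a second branch $D'\subseteq D^\circ$ of size $x$. Each of $D^\circ$ and $(D')^\circ$ has more than $w$ vertices, hence two independent ones. Applying \eqref{Pack} to $D,D^\circ$ and then to $D,D'$ proves \eqref{Claim}.

Thus $x\leq(\frac18+o(1))N^2<w$, so $x=K-2w$, and \eqref{Claim} gives both remaining bounds.

\emph{Construction.} Theorem~\ref{Main} covers $\omega\geq1/2$. Let $\omega<1/2$, $N=2n$, $w=\omega N^2$ and $x=\xi(\omega)N^2$. Put
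\[
p=\lfloor n\sqrt{2\xi(\omega)}\rfloor,\qquad v=\max\{p,\lfloor n\sqrt\omega\rfloor\}.
\]
The definition of $\xi$ gives $p+v\leq n$, $x\leq w$ and $w+x\leq2n^2$. Use $n$ cells of size two. Let $\lambda_r=1$ on the first $p$ and the last $p$ cells, and let the other $\lambda_r$ be distinct numbers greater than $1$. With $X=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $Z=\mathrm{diag}(1,-1)$, the anchors are
\[
C_1=I_N,\quad C_2=iI_n\otimes X,\quad C_3=i\,\mathrm{diag}(\lambda_r)\otimes Z.
\]

Consider the elementary matrices on $\{r,s\}$. Those orthogonal to one given anchor form a space of dimension $8$, as one sees by normalizing that anchor to $I_N$. If $\lambda_r=\lambda_s=1$, those orthogonal to two given anchors form a space of dimension $4$, since the $(r,s)$ block must then anticommute with a traceless unitary matrix. If $\lambda_r\neq\lambda_s$, only zero is orthogonal to both $C_1$ and $C_3$, since $\lambda_rZB+\lambda_sBZ={\bf 0}$ forces $B={\bf 0}$. Choose the groups as follows.
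\begin{itemize}
\item $\Gamma_1$ has eight independent matrices orthogonal to $C_3$ on each pair in $[1,v]$. On each pair in $[1,p]$, four of these are chosen orthogonal to $C_2$ as well, and are called inner. There are $2p^2=x$ inner matrices. If $v=p$, discard non-inner matrices until $w$ matrices remain.
\item $\Gamma_3$ is defined in the same way, with the order of the cells reversed and with $C_1$ in place of $C_3$.
\item $\Gamma_2$ has four independent matrices orthogonal to $C_1$ and $C_3$ on each pair $\{r,n+1-s\}$ with $r,s\leq p$ and $r+s>p$.
\end{itemize}
Since $p+v\leq n$, no pair of $\Gamma_2$ is used by another group, and any pair shared by $\Gamma_1$ and $\Gamma_3$ has $\lambda_r\neq\lambda_s$. So all $2w+x$ matrices are independent.

List the inner part of $\Gamma_1$, then the rest of $\Gamma_1$, then $\Gamma_2$, and then $\Gamma_3$. Sort each part by the larger cell of the pair. We use \eqref{Rule} to bound the boundary of an initial segment whose last matrix has larger cell $t$.
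\begin{enumerate}
\item In the first part, the boundary has at most $w-2t^2$ members of $\Gamma_1$, at most $2t^2$ of $\Gamma_2$, and none of $\Gamma_3$.
\item In the second part, its size is at most $(w-x)+x$ if $t\leq p$. If $t>p$, it is at most
\[
w-4t^2+x+\max\{0,w-4(n-t)^2\}\leq w,
\]
because $x\leq4t^2$ and $w+x\leq2n^2\leq4t^2+4(n-t)^2$.
\item In the third part, $2(n-t)^2$ members of $\Gamma_2$ remain. Equally many inner members of $\Gamma_3$ have both cells beyond $t$, and these lie outside the boundary.
\item In the last part, at most $w$ symbols remain.
\end{enumerate}
Hence the treewidth is at most $w+O(N)$.
\end{proof}

\subsection{Reducing the exponent by a factor $g$}
For an integer $g\geq2$, let $\rho_g^*$ be the supremum of $\lim R/N$ over sequences of designs with $N\to\infty$ and $\tau({\bf X})\leq K/g+o(N^2)$. The $g$-group codes of \cite{NaR} give $\rho_g^*\geq1/(g2^{g-1})$. Define
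\[
c_g=\begin{cases}(g+1)/2,&g\text{ odd},\\ g/2-1+\sqrt2,&g\text{ even},\end{cases}
\qquad\rho_g=\frac g{2^{g-1}c_g^2}.
\]
The converse rests on a property of chordal graphs, proved in Appendix~A.

\begin{proposition}\label{Packing}
Let $g\geq1$, and let $G$ be chordal with at least $gw$ vertices and with cliques of size at most $w$. There are pairwise separated sets $S_j$ such that each $S_j^\circ$ contains $g-1$ independent vertices and $\sum_j\sqrt{|S_j|}\geq c_g\sqrt w$.
\end{proposition}

\begin{theorem}\label{Thresholds}
If $g$ is even or $g=3$, then $\rho_g^*=\rho_g$. For odd $g\geq5$, we have $\frac78\rho_g\leq\rho_g^*\leq\rho_g$. The lower bounds are attained along $N=2^m$.
\end{theorem}
\begin{proof}
\emph{Converse.} Take such a sequence with $\lim R/N>0$, and put $w=\max\{\tau({\bf X})+1,\lceil K/g\rceil\}$. Then $gw-K=o(N^2)$. Make the graph chordal and color it with $w$ colors. While $K<gw$, delete a color class with fewer than $g$ vertices and decrease $w$ by one. Each step lowers $gw-K$, so we end with $K\geq gw$, having changed $w$ by $o(N^2)$. Proposition~\ref{Packing} and \eqref{Pack} give $c_g\sqrt{2^{g-2}w}\leq N+o(N)$. Hence $\lim R/N\leq\rho_g$.

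\emph{Construction.} Let $N=n\nu$ with $\nu=2^{\lfloor(g-1)/2\rfloor}$. The square orthogonal design of size $\nu$ \cite{TiH} supplies pairwise orthogonal unitary matrices $\gamma_1,\dots,\gamma_g$, and one more, $\gamma_0$, if $g$ is odd. Use $n$ cells and the anchors $C_j=I_n\otimes\gamma_j$. With $E_{rs}$ the matrix units, the two elementary matrices of \emph{type} $j$ on $\{r,s\}$ are
\[
(E_{rs}+E_{sr})\otimes\gamma_j,\qquad i(E_{rs}-E_{sr})\otimes\gamma_j.
\]
They are orthogonal to $C_l$ for $l\neq j$, and the matrices of all types and pairs are independent.

The group $\Gamma_j$ will use pairs in an interval $T_j$ of cells, with $T_j\cap T_l=\emptyset$ for $|j-l|\geq2$. List the groups in turn, each sorted by the larger cell. By \eqref{Rule}, an initial segment ending in $\Gamma_j$ has its boundary in $\Gamma_j\cup\Gamma_{j+1}$. Until the segment reaches $T_{j+1}$, its boundary lies in $\Gamma_j$ alone.

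For even $g$, take $v=\lfloor(n-1)/c_g\rfloor$ and $T_j=(\alpha_j,\alpha_j+v]$, where
\[
\alpha_1=0,\quad\alpha_2=\lceil(\sqrt2-1)v\rceil,\quad\alpha_{j+2}=\alpha_j+v.
\]
Let $\Gamma_j$ consist of the $v^2$ matrices of type $j$ on pairs in $T_j$. For large $v$, each shift $\delta=\alpha_{j+1}-\alpha_j$ is at least $(\sqrt2-1)v$. At the cell $\alpha_j+t$ with $t>\delta$, the boundary has size at most
\[
2v^2-t^2-(v+\delta-t)^2\leq2v^2-\tfrac12(v+\delta)^2\leq v^2.
\]
So $\tau({\bf X})\leq K/g+O(N)$ with $K=gv^2$, and $R/N\to\rho_g$.

For odd $g$, take $v=\lfloor n/(g+1)\rfloor$ and $T_j=((j-1)v,(j+1)v]$. Let $\Gamma_j$ contain the $4v^2$ matrices of type $j$ on pairs in $T_j$. Add the $3v^2$ matrices of type $0$ on those pairs in $T_j$ whose smaller cell is at most $jv$. No matrix is used twice.

At the cell $(j+t)v$, $0\leq t\leq1$, the segment contains $(2(1+t)^2-t^2)v^2$ members of $\Gamma_j$. Also $(2(2-t)^2-1)v^2$ members of $\Gamma_{j+1}$ lie wholly beyond that cell. These counts add up to $(9-4t+3t^2)v^2\geq7v^2$, so the boundary has size at most $14v^2-7v^2$. Here $K=7gv^2$ and $R/N\to\frac78\rho_g$.

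Finally, $\rho_3=3/16$ is attained by Theorem~\ref{Curve}, since $f(3/16)=1/8$.
\end{proof}

The ratio of $\rho_g$ to the best normalized rate of a code with $g$ equal groups is $(g/c_g)^2$. It equals $2$ for $g=2$ and tends to $4$.

\section{Discussion}\label{Disc}
The least treewidth of a full-diversity square design is now known exactly for odd $N\geq3$, and for even $N\geq4$ at rates $R\geq N/2-1+4/N$. For even $N$ at lower rates the matching bounds are asymptotic. Below $R=3N/16$, the limiting curve between the points of Theorem~\ref{Thresholds} remains open, as does the value of $\rho_g^*$ for odd $g\geq5$.

The converses apply to decoders built on \eqref{HR}, and are not lower bounds for arbitrary algorithms. For instance, with regular PAM and fixed $N$, ML decoding is a convex integer program in fixed dimension, to which quite different methods apply \cite{KhP}. The decoder of Proposition~\ref{Viterbi} stores tables of $q^\tau$ entries, whereas fast decoding needs little memory. No claim is made about the coding gain or shaping of the new codes.

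\section*{Appendix A}
\begin{center}\textsc{Proof of Proposition~\ref{Packing}}\end{center}

We use induction in steps of two, noting that $c_g=c_{g-2}+1$. For $g=1$, take the whole vertex set.

For $g=2$, apply Proposition~\ref{Cut} with $\ell=\lceil w/2\rceil$. In case (a), both $D$ and $D^\circ$ have at least $w/2$ vertices. In case (b), $L_1$, $L_2$ and a subset of $(L_1\cup L_2)^\circ$ have sizes at most $w/2$ and total size $w$. In both cases the square roots of the sizes add up to at least $\sqrt{2w}$.

Let $g\geq3$. A branch $D$ with at most $w$ vertices has $|D^\circ|>(g-2)w$, so $D^\circ$ contains $g-1$ independent vertices. Such branches may therefore serve as sets $S_j$.

We shall find a set $L$ whose boundary $B$ is a clique, and a subset $B'\subseteq B$, with the following properties.
\begin{enumerate}
\item $|L|+|B|-|B'|\leq2w$.
\item $L$ contains pairwise separated branches $D_j$ of size at most $w$ with $\sum_j\sqrt{|D_j|}\geq\sqrt w+\sqrt{|B'|}$.
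\item For every independent set $J\subseteq L^\circ\cup B'$, the set $J\cup L$ contains $|J|+2$ independent vertices.
\end{enumerate}
Apply Proposition~\ref{Cut} with $\ell=w+1$.

In case (a), let $L=D$ and $B'=\emptyset$. Property 1 holds because $|B|\leq w-1$. The components left after deleting the root have total size $w$, which gives property 2. Property 3 holds because $L$ is too large to be a clique.

In case (b), let $L=L_1\cup L_2$ and $|L|=w+e$, where $1\leq e\leq w$. We take
\[
|B'|=\max\{0,e+|B|-w\}\leq e,
\]
which gives property 1. As $|L_1|,|L_2|\leq w$, concavity gives $\sqrt{|L_1|}+\sqrt{|L_2|}\geq\sqrt w+\sqrt e$. Splitting $L_1$ and $L_2$ into their branches gives property 2.

For property 3, note that $J$ has at most one vertex in $B'$. If $L$ contains three independent vertices, choose $B'$ arbitrarily and add these three to $J\setminus B'$. Otherwise $L_1$ and $L_2$ are cliques. In a $w$-coloring of $G$, at least $e$ colors occur in both of them, and at least $e+|B|-w$ of these colors also occur in the clique $B$. Choose $B'$ among the vertices with such colors. If $J$ meets $B'$, add the vertices of $L_1$ and $L_2$ that have the color of the common vertex. If it does not, add any one vertex of each.

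By property 1, the graph induced on $L^\circ\cup B'$ has at least $(g-2)w$ vertices. Apply the induction hypothesis to it, and remove the vertices of $B'$ from the resulting sets. At most one of these sets meets the clique $B'$, so the sum of square roots falls by at most $\sqrt{|B'|}$. The remaining sets lie in $L^\circ$. By property 3, each is separated from an independent set of $g-1$ vertices. Together with the branches of property 2, they give a sum of at least
\[
c_{g-2}\sqrt w-\sqrt{|B'|}+\sqrt w+\sqrt{|B'|}=c_g\sqrt w.
\]
This proves the proposition. $\blacksquare$

\end{document}
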